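# Tower Lower Bounds for QBFs of Bounded Treewidth without the ETH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantified Boolean formulas (QBFs) of quantifier rank $\ell$ and treewidth $k$ can be evaluated in linear time, up to a factor that is a tower of height $\ell$ in $k$. Counting their models costs one more level. Fichte, Hecher, and Pfandler derived the optimality of these towers from the Exponential Time Hypothesis (ETH), which has since been refuted. We show that the algebra behind the refutation itself yields a tower lower bound, with no hypothesis and no restriction on space. Every multitape Turing machine that counts models modulo two in linear time, for QBFs written along a path decomposition, needs a tower of height at least $\ell-2$. Consequently, the counting version of Courcelle's theorem has no linear-time algorithm with elementary parameter dependence in this model, even on words. For algorithms that may be polynomial in the input size, we determine exactly which hypothesis the original lower bound requires. For every $\ell$, it is equivalent to a statement about plain SAT and follows from $\mathrm{FPT}\ne\mathrm{W}[1]$. For $\ell\ge2$, the bound one level lower is equivalent to $\mathrm P\ne\mathrm{NP}$.

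## 1 Introduction

Bounded *treewidth* makes many hard problems tractable, but often at a high price. Courcelle's theorem [9] and its counting version [2] cover all of monadic second-order logic (MSO), with a non-elementary dependence on the formula. QBFs show where this dependence comes from. Chen's algorithm [8] pays one exponential in the treewidth per quantifier block, and projected model counting pays one more [7]. Without a bound on the number of blocks, the problem is PSPACE-complete at constant width [3].

Earlier evidence that the towers are necessary is conditional. Frick and Grohe [12] for MSO, and Pan and Vardi [24] for QBFs, excluded an elementary dependence assuming $\mathrm P\neq\mathrm{NP}$. Lampis and Mitsou [17] settled rank two under ETH. Fichte, Hecher, and Pfandler [11] then derived the following claim from ETH for all $\ell$, together with its analogue for counting.

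**Claim 1.** *QBFs of rank $\ell$, treewidth $k$, and size $n$ cannot be evaluated in time $\mathrm{tow}(\ell,o(k))\cdot\mathrm{poly}(n)$.*

In October 2026, ETH was refuted in two preprints [1, 23]; further proofs appear in [13, 19]. Many lower bounds have since been recovered from the Satisfiability Hypothesis [20] or from $\mathrm{FPT}\neq\mathrm W[1]$ [21]. Lampis and Vasilakis [18] argue that one should prove equivalences, and do so for a family of pathwidth problems. This raises two questions. How much of the tower can be proved outright, and what exactly must be assumed for the rest?

**Contributions.**

1. We prove an *unconditional* tower lower bound for projected model counting in linear time (Theorem 8). The height is within three levels of the upper bound. An unconditional non-elementary bound for MSO counting on words follows (Corollary 9).
2. We show that Claim 1 is *equivalent* to a lower bound for SAT. For $\ell\geq2$, it is also equivalent to its pathwidth version and to a statement about nondeterministic time and space (Theorem 10). The bound with one level fewer is equivalent to $\mathrm P\ne\mathrm{NP}$ (Corollary 11).

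**Techniques.** Theorem 8 follows the slowdown and speedup scheme of Paul, Pippenger, Szemerédi, and Trotter [25]. For the slowdown, we give a variant of the compression of [11] that increases the size only by a factor $O(\log k)$. An algorithm with a low tower could then eliminate a quantifier from any computation almost for free. For the speedup, we show that boundedly many existential and parity quantifiers save a factor $(\log T)^{1/4}$ on computations of length $T$.

The speedup deforms the wiring of a network by a matrix polynomial, up to a correction of small rank, and interpolates. This idea is due to OpenAI [23]; we know it from the summary in [13, Remark 9]. Our rank estimate is the argument of Croot, Lev, and Pach [10]. We claim no novelty for the resulting identity, and we prove it in full. Related identities have been used to simulate machines in less time [26] or space [5]. We need a bounded number of quantifiers instead.

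**Limits.** We do not prove Claim 1 unconditionally, which would imply $\mathrm P\neq\mathrm{NP}$. Theorem 8 concerns counting, multitape Turing machines, and an encoding that names variables locally in each bag. It does not cover the decision problem. Nor does it cover unit-cost RAMs or global variable names, since either brings a factor $\log n$ that exceeds our saving.

## 2 Preliminaries

**Basics.** Let $\mathrm{tow}(0,k)=k$ and $\mathrm{tow}(\ell+1,k)=2^{\mathrm{tow}(\ell,k)}$. Logarithms are binary. We put $\lg x=\max\{1,\log x\}$ and write $\lg^{(j)}$ for its $j$-fold iterate. The rank $\ell$ is always a constant, and runtime bounds are taken to be nondecreasing. Our proofs work for both the usual and the effective reading of $o(\cdot)$. The results quoted from [18] use the effective one.

**Computational Complexity.** The *linear-time parity hierarchy* $\mathrm{LPH}$ is the smallest class of predicates on tuples of strings that contains deterministic multitape linear time and is closed under:

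- Boolean connectives and substitution of linear-time computable functions;
- the quantifiers $\exists y$ and $\oplus y$ ("for an odd number of $y$"), where $y\in\{0,1\}^m$ and $m$ is the total length of the other arguments.

Shorter strings are quantified by padding them with zeros. The class contains the linear-time hierarchy, so the following classical result applies.

**Proposition 2** (Nepomnjaščiĭ [22]). *Let $\varepsilon>0$. Every predicate decidable simultaneously in time $\mathrm{poly}(m)$ and work space $O(m^{1-\varepsilon})$, with a read-only input of length $m$, belongs to the linear-time hierarchy.*

**Quantified Boolean Formulas.** A QBF of *rank* $\ell$ has the form $Q_1V_1\cdots Q_\ell V_\ell.\,F$, with alternating quantifiers and a set $V_0$ of free variables. The sets $V_j$ may be empty. The matrix $F$ is in 3-DNF if $Q_\ell=\forall$, and in 3-CNF if $Q_\ell=\exists$ or $\ell=0$.

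A *model* is an assignment to $V_0$ that makes the QBF true. A closed QBF thus has one model if it is valid and none otherwise. The problem $\ell$-QSAT asks whether a closed QBF is valid, $\#\ell$-QSAT asks for the number of models, and $\oplus\ell$-QSAT asks for its parity.

**Tree Decompositions.** We describe a formula and a tree decomposition of its primal graph by a single object.

**Definition 3.** A *program with $k$ registers* is a rooted tree with at most two children per node. Each node carries one of three instructions:

- $\mathsf{skip}$ does nothing.
- $\mathsf{new}(\rho,j)$ creates a fresh variable of $V_j$ and stores it in register $\rho$.
- $\mathsf{test}(l_1,l_2,l_3)$ adds a clause or term to the matrix. Each $l_i$ is a nonempty register or its negation, and repetitions are allowed.

At each node, a register holds the variable stored in it most recently on the path from the root. A header specifies $k$ and the quantifiers. The *size* $n$ is the number of nodes, and we assume $n\ge k\ge2$. A program is *linear* if its tree is a path. It is then encoded as a list of instructions with $O(\log k)$ bits each.

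The register contents form a tree decomposition of width at most $k-1$. Conversely, such a decomposition yields a program in polynomial time. Traverse it from the root, and store each new variable of a bag in a register not used by another variable of that bag. Linear programs correspond to path decompositions. From now on, all inputs are programs.

**Example 4.** The QBF $\exists x\,\forall y,z.\,(x\wedge\neg y)\vee(y\wedge z)\vee(y\wedge\neg z)$ has the linear program
$$\mathsf{new}(1,1),\ \mathsf{new}(2,2),\ \mathsf{test}(1,\neg2,\neg2),\ \mathsf{new}(1,2),\ \mathsf{test}(2,1,1),\ \mathsf{test}(2,\neg1,\neg1).$$
Register 1 holds first $x$ and then $z$. ∎

A *local system of size $a$* on such a tree has at most $a$ global variables. In addition, each node *owns* at most $a$ variables and carries a constraint. The constraint is a circuit with at most $a$ binary gates over the global variables and those owned by the node and its parent.

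**Lemma 5.** *A local system of size $a$ on $n$ nodes can be turned into a 3-CNF program with $O(a)$ registers and size $O(an)$, whose satisfying assignments restrict bijectively to the solutions of the system. For a path, the program is linear and is written in one pass with $\mathrm{poly}(a)$ steps per node.*

*Proof.* Use four banks of registers: one for the global variables, one each for nodes of even and odd depth, and one for gates. Create the global variables first. Replace each node by a chain of instructions that creates its variables and one variable per gate. Add clauses stating that every gate is evaluated correctly and that the output is true. ∎

## 3 Register-Guided Compression and Expansion

### 3.1 The Reductions

We use three reductions. Their properties are proved in Section 4.

**Compression $R$.** As in [11], pointers trade width for a quantifier block. Our pointers name registers, so three of them serve the whole tree.

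Suppose that the matrix $D$ is in 3-DNF. We define a local system on the tree of the program. Its global variables encode three register names $c_1,c_2,c_3$ in binary. A node $u$ owns the variable it creates, if any, three value bits $v_{u,1},v_{u,2},v_{u,3}$, and a request bit $q_{u,u'}$ for each child $u'$. With $u^-$ denoting the parent of $u$, its constraint has two parts.

- *Propagate.* For $j=1,2,3$: if $u$ stores a new variable $x$ in register $\rho$ and $c_j=\rho$, then $v_{u,j}=x$. Otherwise $v_{u,j}=v_{u^-,j}$, or $v_{u,j}=0$ at the root.
- *Check.* If $u$ is the root or $q_{u^-,u}=1$, then one of the following holds. Either $q_{u,u'}=1$ for some child $u'$, or $u$ carries $\mathsf{test}(l_1,l_2,l_3)$ and, for each $j$, the pointer $c_j$ names the register of $l_j$ and the value $v_{u,j}$ satisfies $l_j$.

Let $C$ be the 3-CNF given by Lemma 5 and let $Y$ be its set of new variables. Then $R$ replaces $D$ by $\exists Y.\,C$. For a matrix in 3-CNF, we apply this to its negation and negate the result.

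**Example 6.** In Example 4, let $x=y=1$ and $z=0$. The last term is selected by $c_1=2$ and $c_2=c_3=1$, with all request bits set. The bits $v_{u,2}$ carry the value of $x$ at the first three nodes and the value of $z$ afterwards. ∎

**Expansion $S$.** This reduction writes the subset construction of [7, 8] as a formula; compare [4]. Consider $\exists Y.\,C$ with $C$ in 3-CNF, and fix the variables outside $Y$.

For a node $u$ and $\alpha\in\{0,1\}^k$, suppose that the registers have the values $\alpha$ just before $u$. Let $\Theta_u(\alpha)=1$ if the variables of $Y$ created in the subtree of $u$ can be set so as to satisfy all clauses in that subtree. Let $\Theta'$ be the pointwise conjunction of the children's tables, which is identically $1$ at a leaf. Then
$$
\Theta_u(\alpha)=\begin{cases}
\Theta'(\alpha)&\text{at }\mathsf{skip},\\
\Theta'(\alpha)\wedge c(\alpha)&\text{at a clause }c,\\
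\Theta'(\alpha[\rho:=x])&\text{if }u\text{ stores }x\notin Y\text{ in }\rho,\\
\Theta'(\alpha[\rho:=0])\vee\Theta'(\alpha[\rho:=1])&\text{if }u\text{ stores }x\in Y\text{ in }\rho.
\end{cases}
$$
These equations form a local system. A node owns its children's tables and the variable outside $Y$ that it creates, if any. The root's table is global. For $b\in\{0,1\}$, add the constraint $\Theta_{\rm root}(0^k)=b$. Let $C_b$ be the resulting 3-CNF and $Z$ its set of new variables.

On a QBF of rank at least two, $S$ replaces an innermost $\exists Y.\,C$ by $\forall Z.\,\neg C_0$, and an innermost $\forall Y.\,\neg C$ by $\exists Z.\,C_0$. It merges $Z$ into the preceding block. On rank one, it outputs $C_1$ or $C_0$, respectively, with $Z$ free.

**Machines.** Fix a nondeterministic multitape machine $M$, an input $w$, and a bound $T\ge|w|$ on the length of all runs. Let $B=\lceil\lg T\rceil^2$.

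We start from blank tapes and prefix each run with fixed steps that write $w$ and return the head. We append idle steps so that all runs have the same length $T'=O(T)$, a multiple of $B$. A *record* of $O(1)$ bits lists the old and new states, the symbols read and written, and the moves of one step. The free variables $X$ encode $T'$ records.

A circuit reads these records in order, along with a cell number $p$ of $O(\log T)$ bits. It checks that each record is permitted, that consecutive states agree, and that the last state accepts. On each tape, it also stores the symbol in cell $p$, and checks and updates it whenever the head is there.

To recognize these moments cheaply, we split the run into phases of $B$ steps. At the start of a phase, the circuit holds the offset $\delta$ of the head from $p$. It computes the value $\delta'$ obtained by clipping $\delta$ to $[-B-1,B+1]$. During the phase, it maintains only the displacement $e\in[-B,B]$. The head is at $p$ exactly when $\delta'+e=0$. At the end of the phase, it adds $e$ to $\delta$.

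Let $Y$ consist of the bits of $p$ and one variable per gate. Let $D$ be the 3-DNF stating that some gate is evaluated incorrectly or the output is true. We put $\Phi_{M,w,T}=\forall Y.\,D$.

### 3.2 Methodology for Lower Bounds

**Definition 7.** Let $\mathcal E_\ell$ be the class of functions bounded by $\mathrm{tow}(\ell,o(\lg^{(\ell-1)}k))$. Hypothesis $\mathrm H_\ell$ states that satisfiability of 3-CNF programs cannot be decided in time $f(k)\cdot\mathrm{poly}(n)$ for any $f\in\mathcal E_\ell$. Hypothesis $\#\mathrm H_\ell$ states the same for counting their models.

The first three classes are $2^{o(k)}$, $2^{k^{o(1)}}$, and $2^{2^{(\log k)^{o(1)}}}$. Since $\mathcal E_{\ell+1}\subseteq\mathcal E_\ell$, we have
$$\mathrm{FPT}\ne\mathrm W[1]\ \Rightarrow\ \mathrm{XNLP}\not\subseteq\mathrm{FPT}\ \Rightarrow\ \mathrm H_1\Rightarrow\mathrm H_2\Rightarrow\cdots\Rightarrow\ \mathrm P\ne\mathrm{NP}.$$
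Here we use the result of [18] that $\mathrm{XNLP}\not\subseteq\mathrm{FPT}$ is equivalent to the version of $\mathrm H_1$ for path decompositions. Moreover, $\mathrm H_2$ holds unless 3-SAT with $N$ variables can be solved in time $2^{N^{o(1)}}$.

We now state our main results.

**Theorem 8** (Unconditional lower bound). *There is a constant $\gamma>0$ such that, for every $\ell\ge3$, no deterministic multitape Turing machine solves $\oplus\ell$-QSAT on linear programs in time*
$$\mathrm{tow}(\ell-2,o(k))\cdot n\,(\log n)^\gamma .$$
*The problem can be solved on such a machine in time $\mathrm{tow}(\ell+1,O(k))\cdot n$.*

**Corollary 9** (Counting in MSO). *Consider the problem of computing the parity of $|\{X: w\models\varphi(X)\}|$, given a word $w$ over a three-letter alphabet and an MSO formula $\varphi(X)$. No deterministic multitape Turing machine solves it in time $f(|\varphi|)\cdot|w|\,(\lg|w|)^\gamma$ with $f$ elementary.*

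**Theorem 10** (Exact hypothesis). *For every $\ell\ge1$, the following are equivalent.*

*(a) $\ell$-QSAT can be solved in time $\mathrm{tow}(\ell,o(k))\cdot\mathrm{poly}(n)$.*

*(b) $\mathrm H_\ell$ fails.*

*For $\ell\ge2$, they are also equivalent to each of the following.*

*(c) Statement (a) holds for linear programs.*

*(d) For some $f\in\mathcal E_\ell$, one can decide in time $f(s)\cdot\mathrm{poly}(N)$ whether a given nondeterministic machine accepts a given word within space $s$ and time $T$. Here $s$ and $T$ are unary, $N$ is the total input length, and the machine has one binary work tape and at most two choices per step.*

*Furthermore, for every $\ell\geq 1$, the problem $\#\ell$-QSAT can be solved in time $\mathrm{tow}(\ell+1,o(k))\cdot\mathrm{poly}(n)$ if and only if $\#\mathrm H_{\ell+1}$ fails.*

For $\ell\ge2$, it does not matter whether a decomposition is supplied in (a), since treewidth has a 2-approximation in time $2^{O(k)}\mathrm{poly}(n)$ [16]. The next statement sharpens the non-elementary bound of [24] to an equivalence at each rank.

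**Corollary 11.** *For every $\ell\ge2$, the problem $\ell$-QSAT can be solved in time $\mathrm{tow}(\ell-1,o(k))\cdot\mathrm{poly}(n)$ if and only if $\mathrm P=\mathrm{NP}$.*

**Methodology.** Suppose that $\ell$-QSAT reduces to a problem $\Pi$ in polynomial time, with the width growing by at most a constant factor. Then $\Pi$ inherits the lower bound of height $\ell$ under $\mathrm H_\ell$, and hence under $\mathrm{FPT}\neq\mathrm W[1]$. For $\ell\ge2$, it inherits the bound of height $\ell-1$ under $\mathrm P\neq\mathrm{NP}$. Existing reductions of this kind need no change.

| Problem | Excluded runtime | Necessary and sufficient hypothesis |
|---|---|---|
| $\#\ell$-QSAT, $\ell\ge1$ | $\mathrm{tow}(\ell+1,o(k))\,\mathrm{poly}(n)$ | $\#\mathrm H_{\ell+1}$ |
| $\ell$-QSAT, $\ell\ge1$ | $\mathrm{tow}(\ell,o(k))\,\mathrm{poly}(n)$ | $\mathrm H_\ell$ |
| $\ell$-QSAT, $\ell\ge2$ | $\mathrm{tow}(\ell-1,o(k))\,\mathrm{poly}(n)$ | $\mathrm P\ne\mathrm{NP}$ |
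| $\oplus\ell$-QSAT, $\ell\ge3$, multitape | $\mathrm{tow}(\ell-2,o(k))\,n(\log n)^\gamma$ | none |

## 4 Correctness, Speedup and Runtime

### Correctness

**Lemma 12** (Compression). *Reduction $R$ increases the rank by one and preserves the set of models. Its output has $O(\log k)$ registers and size $O(n\log k)$. It runs in polynomial time. It maps linear programs to linear programs in $n(\log k)^{O(1)}$ multitape steps.*

*Proof.* Fix the original variables and the pointers. By induction from the root, *Propagate* has exactly one solution. In it, $v_{u,j}$ is the value in register $c_j$ at $u$, or $0$ if there is no such value.

If the term at a node $u$ is true, point to its registers and set exactly the request bits on the path from the root to $u$. Then *Check* holds everywhere. Conversely, in any solution, following request bits from the root leads to a node where the second alternative of *Check* holds. The term at that node is true.

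Thus $D\equiv\exists Y.\,C$. The local system has size $O(\log k)$, so Lemma 5 gives the remaining statements. ∎

**Lemma 13** (Expansion). *Reduction $S$ decreases the rank by one and preserves the number of models. Its output has $O(2^k)$ registers and size $O(2^kn)$. It runs in time $2^{O(k)}\mathrm{poly}(n)$. It maps linear programs to linear programs in $2^{O(k)}n$ multitape steps.*

*Proof.* Fix the variables outside $Y$. By induction from the leaves, the equations have exactly one solution, namely the intended tables. Therefore $C_b$ has one satisfying assignment to $Z$ if $\exists Y.\,C$ has truth value $b$, and none otherwise. This justifies each replacement made by $S$. The local system has size $O(2^k)$, and Lemma 5 applies. ∎

**Lemma 14** (Machines). *The models of $\Phi_{M,w,T}$ correspond bijectively to the accepting runs of $M$ on $w$. For fixed $M$, a linear program for it with $O(\log T)$ registers can be written in $T(\lg\lg T)^{O(1)}$ multitape steps.*

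*Proof.* The formula holds exactly when the circuit accepts $X$ for every $p$. This says that the records are permitted, that they form a chain ending in acceptance, and that each symbol read is the one last written in that cell, or blank if none was written. Hence $X$ encodes an accepting run, and each such run has one encoding.

The circuit consists of $T'$ step pieces with $O(\lg\lg T)$ gates each, and $O(T'/B)$ further pieces with $O(\log T)$ gates each. Each piece reads fixed registers, works in scratch registers, and copies its results back. So $O(\log T)$ registers suffice, and an instruction takes $O(\lg\lg T)$ bits. There are only constantly many different pieces. We construct them in polylogarithmic time and copy them to the output, scanning $w$ to select the pieces for the initial fixed steps. ∎

### Speedup and Runtime

Put $m(n)=\lceil n^2/\lceil(\lg n)^{1/4}\rceil\rceil$.

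**Lemma 15** (Speedup). *Let $M$ be a nondeterministic multitape machine whose runs on inputs of length $n$ have $O(n^2)$ steps. Let $L$ be the set of inputs with an odd number of accepting runs. Then $L'=\{w\#^{m(|w|)}:w\in L\}$ belongs to $\mathrm{LPH}$.*

*Proof.* We may assume that $n=|w|$ is large. Let $T=\Theta(n^2)$ bound the runtime. Let $r$ be the largest integer with $r\lceil\log r\rceil\le(\log T)/10$, and put
$$a=\lceil\log r\rceil,\qquad G=(\mathbb F_2^a)^r,\qquad K=|G|,\qquad d=\lceil r^{2/3}\rceil .$$
Then $r=\Theta(\log T/\log\log T)$ and $T^{1/20}\le K\le T^{1/10}$.

*Step 1: a network with fixed wiring.* We use the time blocks of [14] and two-hop routing [27]. Let $b$ be the least multiple of $K$ with $Kb\ge T$. Let $M$ idle after halting and record every transition on an extra tape. Divide the first $Kb$ steps into $K$ *epochs* of length $b$, indexed by $G$. Divide the tapes into segments of length $b$.

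A *skeleton* lists the states and head positions at all epoch boundaries, starting with the initial ones and ending in an accepting state. It takes $O(K\log T)$ bits. Fix a skeleton.

On each tape, an epoch can touch only the segment in which it starts and the two neighbouring segments. Call their contents before and after the epoch its *input* and *output strings*. Each input string equals the output string for the same segment in the last earlier epoch that lists this segment. If there is no such epoch, it equals the initial contents. Thus each output string is needed at most once.

Cut every output string into $K$ equal parts. Send part $u$ to epoch $u$, which forwards it to the epoch that needs it, if any. Each epoch has only constantly many input and output strings. After padding with zeros, each epoch therefore sends the same number $\lambda=\Theta(b/K)$ of bits to each epoch. There are $W=K^2\lambda=\Theta(T)$ *wires* in total.

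Let $x_{u,g,j}$ be the $j$-th bit that $u$ sends to $u+g$, and let $y_{u,g,j}$ be the $j$-th bit that $u$ receives from $u+g$. Consistency means $y=Px$, where
$$P=\bigoplus_{g\in G,\ j\le\lambda}\pi_g$$
and $\pi_g$ is the $K\times K$ permutation matrix of translation by $g$.

Let $x_u$ and $y_u$ collect the coordinates with first index $u$. Define $F_u(x_u,y_u)=1$ if $u$ pads and forwards correctly, and its output strings result from its input strings by a run of $b$ steps that agrees with the skeleton. Otherwise let $F_u(x_u,y_u)=0$. The extra tape determines this run, so $F_u$ is computable in polynomial time and space $O(b+K\log T)$.

Put $F(x,y)=\prod_uF_u(x_u,y_u)$. By induction over the epochs in temporal order, the vectors $x$ with $F(x,Px)=1$ correspond bijectively to the accepting runs with this skeleton.

*Step 2: deforming the wiring.* Take a field $\mathbb F$ of characteristic two with $T^2<|\mathbb F|\le2T^2$, and distinct nonzero elements $\xi_1,\dots,\xi_r\in\mathbb F$. Write $g=g_1+\dots+g_r$, where $g_i$ lies in the $i$-th factor of $G$, and put $\nu_i=1+\pi_{g_i}$. These matrices commute and satisfy $\nu_i^2=0$. With $\nu_I=\prod_{i\in I}\nu_i$, we have $\pi_g=\sum_{I\subseteq\{1,\dots,r\}}\nu_I$. Define
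$$A_g(\xi)=\sum_{|I|\le d}\nu_I\prod_{i\in I}(1+\xi/\xi_i),\qquad E_g=\sum_{|I|>d}\nu_I .$$
Let $A(\xi)$ and $E$ be their direct sums over all pairs $(g,j)$. Then $P=A(0)+E$, and the entries of $A(\xi)$ have degree at most $d$.

For fixed $i$, partition the epochs $u$, together with their coordinates $(u,g,j)$, into $2^a$ *classes* according to the $i$-th component of $u$. The matrix $A(\xi_i)$ is block diagonal for this partition, since all terms with $i\in I$ vanish.

Next, we bound the rank of $E_g$. Suppose that $t\ge1$ of the components $g_i$ are nonzero; for $t=0$ we have $E_g=0$. The space $\mathbb F_2^G$ is a direct sum of copies of the group algebra of the subgroup they generate. This algebra has the basis $\nu_I$, where $I$ ranges over subsets of those $t$ indices.

Multiplication by $E_g$ increases $|I|$ by more than $d$. Its image is therefore contained in the span of the elements $E_g\nu_I$ with $|I|<(t-d)/2$ and the elements $\nu_I$ with $|I|>(t+d)/2$. Hoeffding's inequality gives $\operatorname{rank}E_g\le2K\exp(-d^2/(2r))$. Hence, for large $n$,
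$$\rho:=\operatorname{rank}E\le W/r^2 .$$
Factoring each $E_g$ by Gaussian elimination gives $E=UV$ over $\mathbb F_2$, where $V$ has $\rho$ rows.

*Step 3: separating the classes.* Consider the polynomial
$$p(\xi)=\sum_{x,y\in\{0,1\}^W}F(x,y)\prod_{e=1}^W\bigl(1+y_e+(Ex)_e+(A(\xi)x)_e\bigr).$$
At $\xi=0$, the product is the indicator of $y=Px$. So $p(0)$ is the parity of the number of accepting runs with our skeleton. Also, $\deg p\le dW$. Let $J$ be the least power of two greater than $dW/r$.

Fix $i$ and put $\Delta(\xi)=A(\xi)-A(\xi_i)$. Let $x^\kappa$ be the part of $x$ in class $\kappa$, extended by zeros, and likewise for $y$. The $e$-th factor of the product equals
$$\bigl(1+y_e+(Ex)_e+(A(\xi_i)x)_e\bigr)+\sum_\kappa(\Delta(\xi)x^\kappa)_e .$$
Multiplying out gives one term for every partial map $\beta$ from wires to classes. In this term, wire $e$ contributes the summand for $\kappa=\beta(e)$ if $e\in\operatorname{dom}\beta$, and the first summand otherwise.

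Let $p_i(\xi)$ be the part of $p(\xi)$ formed by the terms with $|\operatorname{dom}\beta|<J$. Every entry of $\Delta$ is divisible by $\xi-\xi_i$, so
$$p_i\equiv p\pmod{(\xi-\xi_i)^J},\qquad\deg p_i<dJ .$$
Now split the sum according to the values $s_\kappa=Vx^\kappa\in\mathbb F_2^\rho$. They determine $Ex=U\bar s$, where $\bar s=\sum_\kappa s_\kappa$. Since $A(\xi_i)$ is block diagonal, each remaining factor depends on a single class. Thus
$$p_i(\xi)=\sum_{|\operatorname{dom}\beta|<J}\ \sum_{(s_\kappa)_\kappa}\ \prod_\kappa\ \sum_{x^\kappa,y^\kappa}h_\kappa,\tag{1}$$
where, with $[\cdot]$ denoting an indicator,
$$
h_\kappa=[Vx^\kappa=s_\kappa]\prod_{u\in\kappa}F_u(x_u,y_u)
\prod_{e\in\kappa\setminus\operatorname{dom}\beta}\bigl(1+y_e+(U\bar s)_e+(A(\xi_i)x^\kappa)_e\bigr)
\prod_{e:\,\beta(e)=\kappa}(\Delta(\xi)x^\kappa)_e .
$$

*Step 4: interpolation.* For a polynomial $f$, let $f^\flat(Z)=\sum_{z\ge0}f_{zJ}Z^z$, where $f_j$ denotes its $j$-th coefficient. In characteristic two, $(\xi-\xi_i)^J=\xi^J-\xi_i^J$. The linear functional $f\mapsto f^\flat(\xi_i^J)$ vanishes on all multiples of this polynomial. Therefore $p^\flat(\xi_i^J)=p_i^\flat(\xi_i^J)$.

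The polynomial $p^\flat$ has degree less than $r$, satisfies $p^\flat(0)=p(0)$, and the $r$ points $\xi_i^J$ are distinct. So Lagrange interpolation recovers $p(0)$ from the values $p_i^\flat(\xi_i^J)$.

Since $dJ<|\mathbb F|$ and $|\mathbb F^*|$ is odd, the $j$-th coefficient of $p_i$ equals $\sum_{\eta\in\mathbb F^*}\eta^{-j}p_i(\eta)$ for every $j<dJ$. Altogether,
$$p(0)=\sum_{i=1}^r\sum_{\eta\in\mathbb F^*}c_{i,\eta}\,p_i(\eta),\qquad
c_{i,\eta}=\Bigl(\prod_{j\ne i}\frac{\xi_j^J}{\xi_j^J-\xi_i^J}\Bigr)\sum_{z=0}^{d-1}(\xi_i/\eta)^{zJ}.\tag{2}$$

*Step 5: quantifiers.* By (1) and (2), summed over all skeletons, the indicator of $w\in L$ is a sum of products of sums over $\mathbb F$. We first check that every summation index fits into $m=m(n)$ bits.

- The skeleton, $i$, $\eta$, and $\kappa$ take $O(K\log T)$ bits.
- The tuple $(s_\kappa)_\kappa$ takes $2^a\rho\le2W/r$ bits.
- The pair $(x^\kappa,y^\kappa)$ takes $2W/2^a\le2W/r$ bits.
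- To encode $\beta$, divide the wires into intervals of length $r$. For each interval, list its wires in $\operatorname{dom}\beta$ in increasing order, each as a bit $1$ followed by its offset and its class. End the list with a bit $0$. This takes at most $\lceil W/r\rceil+J(2a+1)$ bits.

Each of these bounds is $O(Tr^{-1/3}\log r)=o(m)$. Strings that are not valid codes contribute zero.

Given read-only access to $w$ and the indices, we can test validity and compute $c_{i,\eta}$ and $h_\kappa$ at $\xi=\eta$ in polynomial time. Work space $O(b+K^3\log T)=O(m^{0.97})$ suffices. Indeed, field elements have $O(\log T)$ bits, the field is found by exhaustive search, and entries of $U$, $V$, $A$, and $\Delta$ are recomputed from $K\times K$ matrices when needed. By Proposition 2, every bit of these values is an LPH predicate.

A sum over $\mathbb F$ is computed bitwise by a parity quantifier. The product over $\kappa$ has fewer than $2r$ factors. We guess them all with $O(\log^2T)$ bits, verify their bits with a universal quantifier, and multiply them together with $c_{i,\eta}$. This uses a constant number of quantifiers, so $L'\in\mathrm{LPH}$. ∎

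**Lemma 16** (Slowdown). *Let $\gamma>0$ be rational and $\ell\ge3$. Suppose that a multitape machine solves $\oplus\ell$-QSAT on linear programs in time $\mathrm{tow}(\ell-2,o(k))\cdot n(\log n)^\gamma$. Then every LPH predicate defined with quantifier depth $j$ is decidable in deterministic time $O(m(\log m)^{2\gamma j})$.*

*Proof.* Consider a fixed nondeterministic machine with runs of length at most $T$, and let $\Phi(X)=\Phi_{M,w,T}$. Apply $R$ to $\Phi$ exactly $\ell-1$ times, and to $\exists X.\,\Phi$ exactly $\ell-2$ times. Both results have rank $\ell$. The first has an odd number of models exactly when the number of accepting runs is odd. The second has an odd number of models exactly when some run accepts.

By Lemmas 12 and 14, both programs are written in time $T(\lg\lg T)^{O(1)}$ and have $k=O(\lg^{(\ell-1)}T)$ registers. For such $k$,
$$\mathrm{tow}(\ell-2,o(k))\le2^{o(\log\log T)}=(\log T)^{o(1)}.$$
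So both questions about the machine can be answered in time $O(T(\log T)^{2\gamma})$.

Now use induction on the definition of the predicate. Connectives and substitutions cost constant factors. For a quantifier, apply the preceding paragraph to the machine that guesses $y$, with one run per string, and then runs the algorithm for the inner predicate. ∎

### Proof of the main results

*Proof of Theorem 8.* We first fix a hard language by diagonalization, using the guess-and-check simulation of [6]. On an input $w$ of length $n$ that describes a deterministic multitape machine $D$, followed by padding, a machine $M$ guesses a sequence of transitions of $D$. It checks, for one tape of $D$ at a time, that this is the complete run of $D$ on $w$. It accepts if that run rejects. A clock makes $M$ reject after $n^2$ steps.

Each sequence is guessed by one run of $M$, so there is at most one accepting run. Let $L$ be the set of inputs that have one. Suppose that a machine $D$ decides $L$ in time $o(n^2)$. With enough padding, its run is guessed and checked in $o(n^2)$ steps, before the clock expires. Then $w\in L$ exactly when $D$ rejects $w$, a contradiction.

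By Lemma 15, the padded language $L'$ has an LPH definition of some quantifier depth $c\ge1$. This constant does not depend on $\ell$. Put $\gamma=1/(10c)$. If an algorithm as in the theorem existed, then padding the input and applying Lemma 16 would decide $L$ in time
$$O\bigl(m(n)(\log n)^{1/5}\bigr)=O\bigl(n^2/(\log n)^{1/20}\bigr)=o(n^2),$$
which is impossible.

For the upper bound, apply $S$ exactly $\ell$ times. The result is a linear 3-CNF program with $k'=\mathrm{tow}(\ell,O(k))$ registers. Scan it once. For each of the $2^{k'}$ register valuations, maintain the parity of the number of partial assignments that satisfy all clauses read so far and produce that valuation. ∎

*Proof of Theorem 10.* Assume (a), and take a 3-CNF program with $k$ registers. Quantify all its variables existentially and apply $R$ exactly $\ell-1$ times. The result has polynomial size and $O(\lg^{(\ell-1)}k)$ registers. Solving it refutes $\mathrm H_\ell$.

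Assume (b), with parameter dependence $f\in\mathcal E_\ell$. Apply $S$ exactly $\ell-1$ times to an instance of $\ell$-QSAT. This takes time $\mathrm{tow}(\ell-1,O(k))\cdot\mathrm{poly}(n)$. It gives a SAT instance, or the negation of one, with $k'=\mathrm{tow}(\ell-1,O(k))$ registers. Since $f(k')\le\mathrm{tow}(\ell,o(k))$, statement (a) follows.

Both reductions preserve the number of models. Applying them $\ell$ times, between ranks $0$ and $\ell$, proves the statement about counting in the same way.

Now let $\ell\ge2$. Both reductions preserve linearity, so (c) is equivalent to the following statement (b′): satisfiability of linear programs is decidable in time $f(k)\cdot\mathrm{poly}(n)$ for some $f\in\mathcal E_\ell$. For every nondecreasing $f\in\mathcal E_\ell$ and every constant $C$,
$$f\bigl((k\lg n)^C\bigr)\le f(k^{2C})+f\bigl((\lg n)^{2C}\bigr)\le f(k^{2C})+O(n).\tag{3}$$
The last step uses $f(k)\le2^{k^{o(1)}}$. Moreover, $k\mapsto f(k^{2C})$ belongs to $\mathcal E_\ell$.

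A tree decomposition of width $k$ can be converted in polynomial time into a path decomposition of width $O(k\log n)$. Remove a centroid bag, convert the remaining subtrees recursively, concatenate the results, and add the removed bag everywhere. By (3), statement (b′) implies (b). The converse is immediate.

A fixed nondeterministic machine checks a linear program in polynomial time and space $O(k+\log n)$ by storing the register values. By (3), statement (d) implies (b′).

Conversely, a configuration of the machine in (d) has $O(s+\log N)$ bits. Create $T$ successive configurations in two alternating banks of registers. The successor relation is a conjunction over all pairs of a state and an input head position. Each conjunct has a circuit of size $\mathrm{poly}(s+\log N)$, and we check these circuits one after another in the same scratch registers. Together with the initial and accepting conditions, this gives a linear program of size $\mathrm{poly}(N)$ with $\mathrm{poly}(s+\log N)$ registers. By (3), statement (b′) implies (d). ∎

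### Further Consequences

*Proof of Corollary 9.* Fix $\ell$. Write a linear program as a word $w$ of length $O(n\log k)$, with each instruction encoded in binary and preceded by a marker. Represent an assignment to $V_j$ by the set $X_j$ of markers of those instructions $\mathsf{new}(\cdot,j)$ whose variable is true.

Register $\rho$ is true at a position exactly when the marker of the last preceding instruction $\mathsf{new}(\rho,j)$ lies in the corresponding set $X_j$. This is a first-order condition. There are $O(k^3)$ possible tests, so the matrix has a first-order definition of size $\mathrm{poly}(k)$. Quantify $X_1,\dots,X_\ell$ as in the QBF, and require $X_0$ to contain only markers of instructions $\mathsf{new}(\cdot,0)$. The resulting formula $\varphi(X_0)$ is constructed in time $\mathrm{poly}(k)$, and its solutions on $w$ correspond bijectively to the models.

If $f$ is elementary, then $f(|\varphi|)\le\mathrm{tow}(h,k^{O(1)})=\mathrm{tow}(h+1,O(\log k))$ for some $h$ independent of $\ell$. Taking $\ell=h+3$ contradicts Theorem 8. ∎

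*Proof of Corollary 11.* If $\mathrm P=\mathrm{NP}$, then $\ell$-QSAT is in $\mathrm P$. Conversely, a 3-CNF with $N$ variables has a program with $N$ registers. Quantifying existentially and applying $R$ exactly $\ell-1$ times leaves $k=O(\lg^{(\ell-1)}N)$ registers. For large $N$, we then have $\mathrm{tow}(\ell-1,o(k))\le N$, so the assumed algorithm solves 3-SAT in polynomial time. ∎

## 5 Conclusion

The tower lower bounds for QBFs do not depend on the fate of ETH. The bound of Fichte, Hecher, and Pfandler at rank $\ell$ is equivalent to the SAT hypothesis $\mathrm H_\ell$, and the bound one level lower is equivalent to $\mathrm P\ne\mathrm{NP}$. For counting in linear time on multitape machines, the method that refuted ETH proves unconditionally that all but three levels of the tower are necessary.

Our unconditional argument needs parity quantifiers, because identities (1) and (2) rely on cancellation. Extending it to decision problems would require a different speedup. Extending it to unit-cost RAMs would require a saving of more than a logarithmic factor.
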